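\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BigO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
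\newtheorem{asm}{Assumption}
\renewcommand{\theasm}{\Roman{asm}}
\numberwithin{equation}{section}

\begin{document}

\title[Concentration of eigenfunctions for rough potentials]{Concentration of eigenfunctions of Schr\"odinger operators with rough single-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mityagin, Siegl and Viola proved that the rescaled eigenfunctions of a sufficiently smooth single well, regularly varying with index $\beta$, have a limit density proportional to $(1-|y|^\beta)^{-1/2}$. We show that along a subsequence of density one this holds for every even single well of index $\beta\in(0,\infty]$, with no regularity assumption, and that it persists under perturbations of optimal size. The exceptional eigenfunctions cannot be avoided, and we determine all measures that occur as their limits for unperturbed wells. For non-degenerate wells we give a necessary and sufficient condition for the convergence of the whole sequence.
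\end{abstract}

\maketitle

\section{Introduction}

Consider in $L^2(\R)$ the Schr\"odinger operator
\begin{equation}\label{A.def}
A=-\frac{\dd^2}{\dd x^2}+Q(x),\qquad Q=V+W,
\end{equation}
where $V$ is even and non-decreasing on $[0,\infty)$ and $W$ is a real perturbation. We suppose that, for some $\beta\in(0,\infty]$,
\begin{equation}\label{RV}
\lim_{t\to+\infty}\frac{V(yt)}{V(t)}=U(y):=|y|^\beta,\qquad y\in(-1,1).
\end{equation}
Here and below, $|y|^\infty$ means $0$ for $|y|<1$ and $+\infty$ for $|y|>1$. Let $\la_1<\la_2<\dots$ be the eigenvalues of $A$ and let $\psi_k$ be real normalized eigenfunctions. With the turning points $x_\la:=\sup\{x\geq0: V(x)\leq\la\}$, we define for large $k$ the probability measures
\begin{equation}
\dd\mu_k=\phi_k(y)\,\dd y,\qquad \phi_k(y):=x_{\la_k}\psi_k(x_{\la_k}y)^2.
\end{equation}
Mityagin, Siegl and Viola \cite[Thm.~2.3]{MSV} proved that $\mu_k$ converges to the classical distribution
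\begin{equation}
\dd\mu_*=\rho_*(y)\,\dd y,\qquad
\rho_*(y):=\frac{\Gamma(\frac12+\frac1\beta)}{2\pi^{\frac12}\Gamma(1+\frac1\beta)}\,
\frac{\mathbf 1_{(-1,1)}(y)}{(1-U(y))^{\frac12}},
\end{equation}
provided that $V$ obeys bounds on three derivatives and $W$ is even and small in a weighted $L^1$ sense. Neither $\mu_k$ nor $\mu_*$ involves a derivative of $V$, so it is natural to ask whether \eqref{RV} alone is enough. We answer this question as follows.

For almost all eigenfunctions it is enough: $\mu_k\to\mu_*$ along a set of indices of density one, even if $V$ is a step function or a singular function (Theorem~\ref{thm:most}). For the whole sequence it is not enough, even if $W=0$ and $V$ is smooth with $V'>0$ on $(0,\infty)$. We find all possible limit measures (Theorem~\ref{thm:limits}); they include the uniform measure and $\frac12(\delta_{-1}+\delta_1)$. Finally, under a non-degeneracy assumption, the whole sequence converges if and only if an explicit oscillatory integral tends to zero (Theorem~\ref{thm:all}). In particular, the single condition $xV'(x)/V(x)\to\beta$ on $V$ is sufficient (Corollary~\ref{cor:all}), and this contains the theorem of \cite{MSV}.

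The conditions on $W$ are illustrated by $Q=x^2+W$. Among the bounds $W=\BigO(|x|^\gamma)$, the result of \cite{MSV} allows $\gamma<0$. We obtain the arcsine law for all eigenfunctions if $W=o(1)$ and for almost all eigenfunctions if $W=o(|x|)$. Both statements fail with $\BigO$ in place of $o$ (Theorem~\ref{thm:power}).

Section~\ref{sec:results} contains the precise statements. They are proved in Section~\ref{sec:proofs} from three facts about solutions of the differential equation, which are listed in Section~\ref{subsec:sum} and established in Section~\ref{sec:ODE}. Section~\ref{sec:comp} discusses earlier work, in particular the semiclassical theorem of Laurent and L\'eautaud \cite{LL}, and the origin of the methods.

\subsection{Notation}
We write $a\ls b$ if $a\leq Cb$ with $C$ independent of the running parameters, and $a\approx b$ if $a\ls b\ls a$. Matrices carry the Hilbert--Schmidt norm. A set $\cK\subset\N$ has density one if $\#(\cK\cap[1,n])/n\to1$. We put
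\[
U_\la(y):=\frac{V(x_\la y)}{\la},\quad L_\la:=x_\la\la^{\frac12},\quad
p_\la(x):=(\la-V(x))^{\frac12},\quad S_\la(x):=\int_0^xp_\la(s)\,\dd s,
\]
the last two for $|x|<x_\la$.

\section{Assumptions and results}\label{sec:results}

\begin{asm}\label{asm:V}
The function $V:\R\to[1,\infty)$ is even, non-decreasing on $[0,\infty)$ and satisfies \eqref{RV} with $\beta\in(0,\infty]$. \hfill$\blacksquare$
\end{asm}

Monotonicity and the bound $V\geq1$ matter only for large $x$, because a bounded function with compact support can always be moved into $W$. The perturbation need not be even.

\begin{asm}\label{asm:W}
We have $W=W_1+W_2+W_3$ with real $W_1\in L^1_{\rm loc}(\R)$, $W_2\in L^2_{\rm loc}(\R)$, $W_3\in H^1_{\rm loc}(\R)$, where $W_3=o(V)$ at infinity and, as $t\to+\infty$,
\[
\int_{-t}^t|W_1|=o\big(V(t)^{\frac12}\big),\qquad
\int_{-t}^tW_2^2=o\big(V(t)^{\frac32}\big),\qquad
\int_{-t}^t(W_3')^2=o\big(V(t)^{\frac52}\big).
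\]
\hfill$\blacksquare$
\end{asm}

In all our statements $W$ has relative form bound zero, see Lemma~\ref{lem:form}. Thus $A$ is defined as a form sum, is bounded below, and has compact resolvent and simple eigenvalues. We use the same test functions as \cite{MSV},
\[
\cF_V:=\{f\in L^\infty_{\rm loc}(\R): f\exp(-MV^{\frac12})\in L^\infty(\R)\text{ for some }M\geq0\},
\]
and study the property
\begin{equation}\label{conv}
\int_\R f\,\dd\mu_k\to\int_\R f\,\dd\mu_*\qquad\text{for every }f\in\cF_V.
\end{equation}

\begin{theorem}\label{thm:most}
Let Assumptions~\ref{asm:V} and \ref{asm:W} hold. Then there is a set $\cK\subset\N$ of density one such that \eqref{conv} holds as $k\to\infty$, $k\in\cK$.
\end{theorem}

\subsection{Convergence of the whole sequence}

For large $\la$, let $\kappa_\la$ be the largest $\kappa\in(0,(\la/2)^{1/2}]$ such that the interval $\{x>0:|V(x)-\la|<\kappa^2\}$ has length at most $1/\kappa$, and put
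\[
w_\la(x):=\big(|\la-V(x)|+\kappa_\la^2\big)^{\frac12}.
\]
For a regular potential, $1/\kappa_\la$ is the Airy length $V'(x_\la)^{-1/3}$ up to constants. The next assumption prevents mass from accumulating at the turning points.

\begin{asm}\label{asm:nd}
\begin{enumerate}[i)]
\item $V$ is locally absolutely continuous. Off a null set, $\liminf_{x\to+\infty}xV'(x)/V(x)$ is positive, and it is infinite if $\beta=\infty$.
\item $W\in L^1_{\rm loc}(\R)$ is real and
\[
\lim_{\eps\to0+}\limsup_{\la\to+\infty}\int_{||x|-x_\la|\leq\eps x_\la}\frac{|W(x)|}{w_\la(x)}\,\dd x=0.
\]
\end{enumerate}
\hfill$\blacksquare$
\end{asm}

\begin{theorem}\label{thm:all}
Let Assumptions~\ref{asm:V} and \ref{asm:nd} hold. The following are equivalent.
\begin{enumerate}[a)]
\item The whole sequence $\{\mu_k\}$ satisfies \eqref{conv}.
\item The whole sequence $\{\mu_k\}$ converges weakly to $\mu_*$.
\item For every $y\in(-1,1)$,
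\begin{equation}\label{res}
\cR_\la(y):=\int_0^{yx_\la}e^{-2\ii S_\la}\Big(\frac{V'}{4p_\la^2}+\frac{\ii W}{2p_\la}\Big)\dd x\to0,\qquad\la\to+\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Let $V\geq1$ be even, locally absolutely continuous and non-decreasing on $[0,\infty)$, and let $xV'(x)/V(x)\to\beta\in(0,\infty]$ as $x\to+\infty$ off a null set. Let $W$ be real and $\int_{|x|\leq2x_\la}|W|/w_\la\to0$. Then the whole sequence satisfies \eqref{conv}.
\end{corollary}

Comparing $V'$ with difference quotients, one sees that $xV'/V\to\beta$ for every eventually convex or concave $V$ satisfying \eqref{RV}. There is no restriction on growth; for instance, $V=\exp(\exp|x|)$ is allowed.

\subsection{Optimality}

Let $\cM_\beta$ be the set of probability measures
\begin{equation}\label{M.def}
\rho(|y|)\mathbf 1_{(-1,1)}(y)\,\dd y+m(\delta_{-1}+\delta_1),\qquad\rho\geq0,\quad m\geq0,
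\end{equation}
such that $\rho$ is non-decreasing and $(1-U)\rho$ is non-increasing on $(0,1)$.

\begin{theorem}\label{thm:limits}
Let $W=0$ and $\beta\in(0,\infty]$.
\begin{enumerate}[i)]
\item Under Assumption~\ref{asm:V}, the sequence $\{\mu_k\}$ is tight and all its weak limit points belong to $\cM_\beta$.
\item Let $V_0=(1+x^2)^{\beta/2}$ if $\beta<\infty$ and $V_0=\cosh x$ if $\beta=\infty$. There is $V\in C^\infty(\R)$ satisfying Assumption~\ref{asm:V}, with $V'>0$ on $(0,\infty)$ and $V/V_0\to1$ at infinity, for which every element of $\cM_\beta$ is a weak limit point of $\{\mu_k\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:power}
Let $Q=|x|^\beta+W$ with $\beta\in(0,\infty)$ and real $W\in L^1_{\rm loc}(\R)$.
\begin{enumerate}[i)]
\item If $W=o(|x|^{\frac\beta2-1})$ at infinity, then \eqref{conv} holds for the whole sequence.
\item If $W=o(|x|^{\frac{3\beta}4-\frac12})$ at infinity, then \eqref{conv} holds along a set of density one.
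\end{enumerate}
Both statements become false if $o$ is replaced by $\BigO$, even for weak convergence and even $W$.
\end{theorem}

\section{The proofs}\label{sec:proofs}

Assumption~\ref{asm:V} is in force throughout. Since $V(\theta x_\la)\leq\la\leq V(x_\la/\theta)$ for $\theta\in(0,1)$, the condition \eqref{RV} and monotonicity give, as $\la\to+\infty$,
\begin{equation}\label{U.lim}
U_\la(y)\to U(y)\quad(|y|\neq1),\qquad x_{E\la}/x_\la\to E^{1/\beta}\quad(E>0).
\end{equation}
The convergence is locally uniform in $y\in(-1,1)$ and in $E>0$. Moreover, for $a<1$,
\begin{equation}\label{RL}
\int_{-a}^af(y)e^{\pm2\ii S_\la(x_\la y)}\,\dd y\to0,\qquad f\in L^1(-a,a).
\end{equation}
Indeed, by density we may take $f=g(1-U)^{1/2}$ with $g\in C_0^\infty(-a,a)$. We then replace $U$ by $U_\la$ and integrate by parts, using $\partial_yS_\la(x_\la y)=L_\la(1-U_\la)^{1/2}$.

\begin{lemma}\label{lem:form}
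Let Assumption~\ref{asm:W} or \ref{asm:nd} hold. For every $\eps>0$ and all sufficiently large $t$,
\begin{equation}\label{form}
\int_{\pm x>t}|W||u|^2\leq\eps\int_{\pm x>t}\big(|u'|^2+V|u|^2\big),\qquad u\in H^1(\R).
\end{equation}
Hence $W$ has form bound zero relative to $-\dd^2/\dd x^2+V$.
\end{lemma}

\begin{proof}
Suppose first that for every $\eps>0$ there is $\theta<1$ such that
\begin{equation}\label{W.loc}
\int_{\theta t\leq|x|\leq t}|W|\leq\eps V(t)^{\frac12}\qquad\text{for all large }t.
\end{equation}
For large $x$ we have $|u(x)|^2\leq\int_x^{x/\theta}(2|uu'|+|u|^2)$. By Fubini's theorem, $\int_t^\infty|W||u|^2\leq\eps\int_t^\infty V^{1/2}(2|uu'|+|u|^2)$, which gives \eqref{form} with $2\eps$.

Assumption~\ref{asm:nd}.ii) implies \eqref{W.loc}: for $\la=V(t)$ we have $x_\la/t\to1$, and $w_\la\leq(2\la)^{1/2}$ on $[-t,t]$. Under Assumption~\ref{asm:W}, the term $W_1$ satisfies \eqref{W.loc} and the claim is obvious for $W_3$. Finally, $|W_2|\leq\eps V+W_2^2/(\eps V)$. Summing over the sets $\{4^{j-1}\leq V<4^j\}$ we get $\int_{-t}^tW_2^2/V=o(V(t)^{1/2})$, so $W_2^2/V$ satisfies \eqref{W.loc}.

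The last claim follows since an integrable function has form bound zero relative to $-\dd^2/\dd x^2$.
\end{proof}

In the next two lemmas we only use that $W\in L^1_{\rm loc}(\R)$ satisfies \eqref{form}.

\begin{lemma}\label{lem:tail}
For $b>1$ and $f\in\cF_V$ we have $\int_{|y|>b}|f|\,\dd\mu_k\to0$. Consequently, \eqref{conv} holds along a subsequence as soon as it holds there for bounded $f$ with compact support in $(-1,1)$.
\end{lemma}

\begin{proof}
This is an Agmon estimate. Write $\la=\la_k$, $\psi=\psi_k$, fix $b_1\in(1,b)$ and let $\Phi(x)=c_1(\int_{b_1x_\la}^{|x|}V^{1/2})_+$ and $g=e^{\min(\Phi,n)}-1$. On the support of $g$, the ratio $\la/V$ stays below a constant smaller than $1$. So for large $k$, by \eqref{form} and the eigenvalue equation,
\[
c\int Vg^2\psi^2\leq\int\big((g\psi)'^2+(Q-\la)g^2\psi^2\big)=\int g'^2\psi^2\leq2c_1^2\int V(g^2+1)\psi^2,
\]
where $c>0$ depends only on $b_1$ and $\beta$. Take $4c_1^2=c$. Then $\int Vg^2\psi^2\leq\int V\psi^2\ls\la$, and letting $n\to\infty$ gives $\int e^{2\Phi}\psi^2\ls1$. For $|y|>b$ and $x_\la b_1\geq b$, integration over $(x_\la|y|b_1/b,x_\la|y|)$ shows that $\Phi(x_\la y)\geq c_1(b-b_1)x_\la V(y)^{1/2}$. This proves the first claim. The second follows because $\mu_k(\R)=\mu_*((-1,1))=1$.
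\end{proof}

\begin{lemma}\label{lem:Weyl}
Let $b\in(0,\infty]$, $\theta\in[0,1)$ and $\tau_b(E):=\frac12\int_{\{|y|<b,\,U<E\}}(E-U)^{-1/2}\dd y$. Then
\[
\lim_{\La\to+\infty}\frac1{L_\La}\sum_{\theta\La<\la_k\leq\La}\int_{|x|<bx_\La}\psi_k^2\,\dd x=\frac1\pi\int_\theta^1\tau_b(E)\,\dd E.
\]
\end{lemma}

\begin{proof}
Let $f=\mathbf 1_{(-b,b)}$ and $A_\sigma=A/\La+\sigma f(\cdot/x_\La)$, $|\sigma|\leq1$. In the variable $y=x/x_\La$, the operator $A/\La$ lies between $(1\pm\eps)(-L_\La^{-2}\partial_y^2+U_\La)\pm o(1)$ for every $\eps>0$. Use \eqref{U.lim} and Dirichlet--Neumann bracketing on a fixed finite partition, and then refine the partition. It follows that $A_\sigma$ has $L_\La(\pi^{-1}\int(E-U-\sigma f)_+^{1/2}\dd y+o(1))$ eigenvalues below $E$. Integrating in $E$,
\[
L_\La^{-1}\tr(E-A_\sigma)_+\to\Theta(\sigma):=\frac2{3\pi}\int(E-U-\sigma f)_+^{\frac32}\,\dd y.
\]
By the variational principle,
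\[
\tr(E-A_\sigma)_+\geq\tr(E-A_0)_+-\sigma\sum_{\la_k\leq E\La}\int_{|x|<bx_\La}\psi_k^2 .
\]
Let $\La\to+\infty$ and then $\sigma\to0\pm$. We find that the last sum, divided by $L_\La$, tends to $-\Theta'(0)=\pi^{-1}\int_0^E\tau_b$.
\end{proof}

\subsection{Summary of properties of solutions}\label{subsec:sum}

The three statements below are proved in Section~\ref{sec:ODE}. The first one is the main tool for Theorem~\ref{thm:most}.

Let $0<\gamma<\theta<1$ and $J=[\theta,1]$, and let $I=[s_-,s_+]$ have length $\ell\geq1$. Let $v\in H^1(I)$ and $q\in L^1(I)$ be real, with
\begin{equation}\label{vq}
-1\leq v\leq\theta-\gamma,\qquad\|v'\|_{L^2(I)}+\|q\|_{L^1(I)+L^2(I)}\leq\eps\leq1.
\end{equation}
For $E\in J$ and a solution of
\begin{equation}\label{ode}
-u''+(v+q)u=Eu,
\end{equation}
put $p=(E-v)^{1/2}$ and $X=(p^{1/2}u,p^{-1/2}u')^{\mathsf T}$. Define $T(s,E)\in SL_2(\R)$ by $X(s)=T(s,E)X(s_-)$, and
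\[
N(s,E):=\tfrac12\|T(s,E)\|^2\geq1,\qquad D(E):=\frac1\ell\int_IN(s,E)\,\dd s\geq1.
\]
Thus $N=1$ exactly when $T$ is a rotation.

\begin{proposition}\label{prop:T}
With constants depending only on $\gamma$,
\begin{gather}
\int_J\Big(1-\frac1{D(E)}\Big)\dd E+\int_J\Big(1-\frac1{N(s_+,E)}\Big)\dd E\ls\eps^2,\label{sumrule}\\
\|\partial_ET(s,E)\|\ls\ell D(E)\|T(s,E)\|,\qquad\Big|\frac{\dd}{\dd E}\frac1{D(E)}\Big|\ls\ell.\label{Lip}
\end{gather}
\end{proposition}

The other two statements are used for Theorem~\ref{thm:all}. Let $B_\la(y):=\int_0^{yx_\la}W/(2p_\la)$.

\begin{lemma}\label{lem:amp}
Let Assumption~\ref{asm:nd} hold and let $\la\to+\infty$ along a sequence. Let $u=u_\la$ be real solutions of $-u''+Qu=(\la+z_\la\la^{1/2}/x_\la)u$, where $z_\la\to z\in\R$, and suppose that
\[
Z_\la(y):=\big[e^{-\ii S_\la}\big(p_\la^{-\frac12}u'+\ii p_\la^{\frac12}u\big)\big](x_\la y)
\]
satisfies $|Z_\la(0)|=1$. Then $|Z_\la|\approx1$ on $[-a,a]$ for every $a<1$. Along a subsequence, $B_\la,\cR_\la,Z_\la$ converge locally uniformly on $(-1,1)$ to continuous functions $B,\cR,Z$ of locally bounded variation, and
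\begin{gather}
\dd Z=\ii Z\Big(\frac{z\,\dd y}{2(1-U)^{\frac12}}-\dd B\Big)+\overline Z\,\dd\cR,\label{Z.eq}\\
\la^{\frac12}u(x_\la y)^2\to\frac{|Z(y)|^2}{2(1-U(y))^{\frac12}}\quad\text{weakly-$*$ in }L^\infty(-a,a),\quad a<1.\label{Z.dens}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:turn}
Let Assumption~\ref{asm:nd} hold. There are $a_0<1$ and numbers $M_\la\gs1$, with $M_\la\to\infty$ if $\beta=\infty$, such that for each $a\in(a_0,1)$ and all large $\la=\la_k$
\[
\mu_k(\{\pm y>a\})\leq C\big(1-a+M_\la^{-1}\big)\,\frac{x_\la}\la\,\big(\psi_k'^2+p_\la^2\psi_k^2\big)(\pm ax_\la),
\]
where $C$ is an absolute constant.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:most}}

Let
\[
\Delta_k:=\sup_{y\in\R}\Big|\int_{-\infty}^y(\phi_k-\rho_*)\Big|+\int_\R(\phi_k-2\rho_*)_+\in[0,2].
\]
If $\Delta_k\to0$ along a subsequence, then $\{\phi_k\}$ is uniformly integrable and converges weakly in $L^1(\R)$ to $\rho_*$, so \eqref{conv} follows from Lemma~\ref{lem:tail}. A bounded non-negative sequence whose Ces\`aro means tend to zero tends to zero along a set of density one. It is therefore enough to show that
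\begin{equation}\label{Cesaro}
\frac1n\sum_{k\leq n}\Delta_k\to0.
\end{equation}

Fix $\delta\in(0,1)$. Choose $b<a<1$ with $\mu_*([-b,b])>1-\delta$, and then $\theta<1$ so close to $1$ that, with $J=[\theta,1]$,
\begin{equation}\label{param}
U(a)<\theta,\qquad b<a\theta^{1/\beta},\qquad\int_J\tau_b\geq(1-\delta)\int_J\tau_\infty.
\end{equation}
We let $\La\to+\infty$ and write $L=L_\La$ and $\cK_\La=\{k:\theta\La<\la_k\leq\La\}$.

\emph{Step 1: rescaling.} Put $s=\La^{1/2}x$, $I=[-aL,aL]$ and $v_0(s)=U_\La(s/L)$. The equation $-u''+Qu=E\La u$ takes the form \eqref{ode} with
\[
v(s)=\int_s^{s+1}v_0+\La^{-1}W_3(\La^{-\frac12}s),\qquad q(s)=\La^{-1}Q(\La^{-\frac12}s)-v(s).
\]
We have $v(Ly)\to U(y)$ uniformly on $[-a,a]$. The oscillation of $v_0$ on $[s,s+1]$ tends to zero uniformly in $s\in I$ by \eqref{U.lim}, and its integral over $I$ is bounded by monotonicity. Hence it tends to zero in $L^2(I)$. This controls the contributions of $V$ to $v'$ and $q$.

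The contributions of $W_1$ to $\|q\|_{L^1}$, of $W_2$ to $\|q\|_{L^2}^2$ and of $W_3$ to $\|v'\|_{L^2}^2$ are $\La^{-1/2}\int|W_1|$, $\La^{-3/2}\int W_2^2$ and $\La^{-5/2}\int(W_3')^2$, with integrals over $|x|\leq ax_\La$. They tend to zero by Assumption~\ref{asm:W}. So \eqref{vq} holds with a fixed $\gamma$ and with $\eps=\eps(\La)\to0$. We may assume that $\eps\geq1/L$.

\emph{Step 2: energies with $D$ close to $1$.} Suppose that $E\to E_0$ and $D(E)\to1$ along a sequence of $\La$'s, and let $u$ be real solutions of \eqref{ode} with $|X(s_-)|=1$. We claim that
\begin{equation}\label{good}
\begin{gathered}
u(Ly)^2\to\tfrac12(E_0-U(y))^{-\frac12}\quad\text{weakly in }L^1(-a,a),\\
\int_{-a}^a\big(u(Ly)^2-(E_0-U(y))^{-\frac12}\big)_+\dd y\to0.
\end{gathered}
\end{equation}
The squared singular values of $T$ are $N\pm(N^2-1)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\frac1\ell\int_I\big||X|^2-1\big|\leq2(D^2-1)^{\frac12}\to0.
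\]
Since $u^2\leq|X|^2/p$, this gives the second claim and the uniform integrability of $u(L\,\cdot)^2$. Next, by \eqref{ode},
\[
2p^2u^2=p|X|^2-(uu')'+qu^2 .
\]
Integrate this against $L^{-1}f(s/L)$ with $f\in C_0^\infty(-a,a)$. After an integration by parts, the term $(uu')'$ contributes $\BigO(1/L)$. On unit intervals $\int|q|\leq\eps$, and the values of $|X|$ are comparable by Gronwall's inequality, so $qu^2$ contributes $\BigO(\eps)$. This proves \eqref{good}.

\emph{Step 3: most eigenvalues are such energies.} Divide $(\theta,1]$ into $\lceil\eps^{1/2}L\rceil$ equal half-open intervals. Call one of them bad if it contains a point where $1-1/D>\eps^{1/2}$, and good otherwise. By \eqref{Lip}, the integral of $1-1/D$ over a bad interval is $\gs\eps/L$. By \eqref{sumrule} there are $\BigO(\eps L)$ bad intervals. Hence the union $G$ of the good ones satisfies $|J\setminus G|\ls\eps^{1/2}$.

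Let $u$ be the solution with $X(s_-)=(0,1)^{\mathsf T}$ and write $X(s_+)=|X(s_+)|(\sin\vartheta,\cos\vartheta)^{\mathsf T}$ with $\vartheta=\vartheta(E)$ continuous. From $(u'\partial_Eu-u\,\partial_Eu')'=u^2$ we get
\[
\vartheta'(E)=|X(s_+)|^{-2}\int_Iu^2\,\dd s+\BigO(1).
\]
Thus $\vartheta'\geq-C$, and $\vartheta'/L\to\tau_a$ in measure on $J$ by \eqref{sumrule} and \eqref{good}. Fatou's lemma gives $\int_G\vartheta'\geq L(\int_J\tau_a-o(1))$.

An interval $(E_1,E_2]\subset J$ contains at least $\pi^{-1}(\vartheta(E_2)-\vartheta(E_1))-1$ Dirichlet eigenvalues of \eqref{ode} on $I$. Imposing Dirichlet conditions at the two points $s_\pm$ lowers the counting function of $A/\La$ by at most $2$. So the same interval contains at least $\pi^{-1}(\vartheta(E_2)-\vartheta(E_1))-3$ eigenvalues of $A/\La$. There are only $o(L)$ good intervals, and $\tau_a\geq\tau_b$. By Lemma~\ref{lem:Weyl} and \eqref{param},
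\begin{equation}\label{count}
\#\{k:\la_k/\La\in G\}\geq\frac L\pi\Big(\int_J\tau_a-o(1)\Big)\geq(1-\delta-o(1))\,\#\cK_\La.
\end{equation}

\emph{Step 4: conclusion.} Let $e_k=\mu_k(\{|y|>a\})$. For $k\in\cK_\La$ and large $\La$ we have $ax_{\la_k}>bx_\La$. By Lemma~\ref{lem:Weyl} and \eqref{param}, the mean of $e_k$ over $\cK_\La$ is at most $\delta+o(1)$.

Consider any sequence of pairs $(\La,k)$ with $\la_k/\La\in G$ and $\la_k/\La\to E_0$. We apply \eqref{good} to a multiple of $\psi_k$ and dilate by $x_{\la_k}/x_\La\leq1$, which tends to $E_0^{1/\beta}$. Note that $E_0-U(E_0^{1/\beta}y)=E_0(1-U(y))$. With $c_k=(1-e_k)/\mu_*([-a,a])$, we obtain that $\phi_k-c_k\rho_*\to0$ weakly in $L^1(-a,a)$ and $\int_{-a}^a(\phi_k-2c_k\rho_*)_+\to0$. Since $|c_k-1|\,\mu_*([-a,a])\leq e_k+\delta$, it follows that
\[
\Delta_k\leq5(e_k+\delta)+o(1)\qquad\text{uniformly for }\la_k/\La\in G.
\]
Together with \eqref{count}, this shows that the mean of $\Delta_k$ over $\cK_\La$ is at most $12\delta+o(1)$. Summing over the windows $\La=\theta^j\la_n$, $j\geq0$, we see that the upper limit in \eqref{Cesaro} is at most $12\delta$. As $\delta$ was arbitrary, the theorem is proved. \qed

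\subsection{Proofs of Theorem~\ref{thm:all} and Corollary~\ref{cor:all}}

Clearly a) implies b).

\emph{c) implies a).} Take any subsequence and apply Lemma~\ref{lem:amp} with $\la=\la_k$, $z_\la=0$ and $u$ a multiple of $\psi_k$. Then $\phi_k(y)=\gamma_k\la^{1/2}u(x_\la y)^2$ with constants $\gamma_k>0$. Since $\cR=0$, the equation \eqref{Z.eq} gives $|Z|=1$. By \eqref{Z.dens} the $\gamma_k$ are bounded, so we may assume that $\gamma_k\to\gamma_\infty$. Then $\phi_k\to\frac12\gamma_\infty(1-U)^{-1/2}$ weakly-$*$ on compact subsets of $(-1,1)$. Moreover,
\[
\frac{x_\la}\la\big(\psi_k'^2+p_\la^2\psi_k^2\big)(\pm ax_\la)=\gamma_k(1-U_\la(a))^{\frac12}|Z_\la(\pm a)|^2\to\gamma_\infty(1-U(a))^{\frac12}.
\]
By Lemma~\ref{lem:turn}, $\limsup_k\mu_k(\{|y|>a\})\to0$ as $a\to1$, both for finite and for infinite $\beta$. Hence the limit density has mass one, so it equals $\rho_*$. Lemma~\ref{lem:tail} gives a).

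\emph{b) implies c).} Take $u$ as in Lemma~\ref{lem:amp} with $z_\la=0$, and $g=\chi(\cdot/x_\la)$ with $0\neq\chi\in C_0^\infty(-\frac12,\frac12)$. That lemma gives $\|gu\|^2\gs x_\la\la^{-1/2}$ and $\|(A-\la)gu\|^2=\|2g'u'+g''u\|^2\ls\la^{1/2}/x_\la$. So there is $M>0$ such that
\begin{equation}\label{gap}
\min_k|\la-\la_k|\leq M\la^{\frac12}/x_\la\qquad\text{for all large }\la.
\end{equation}

Suppose that c) fails. Then $B_\la\to B$ and $\cR_\la\to\cR$ with $\dd\cR\neq0$ along some sequence $\la\to+\infty$. Apply \eqref{gap} at the points $\la+3jM\la^{1/2}/x_\la$, $j=1,2,3$. Passing to a subsequence, we obtain three eigenvalues $\la+z_{j,\la}\la^{1/2}/x_\la$ with distinct limits $z_j=\lim z_{j,\la}$. Their eigenfunctions give solutions $Z_j$ of \eqref{Z.eq} with $z=z_j$ and the same $B$ and $\cR$. By b), \eqref{U.lim} and \eqref{Z.dens}, each $|Z_j|$ is constant. Thus $Z_j=e^{\ii\vartheta_j}$ with real continuous $\vartheta_j$, and
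\begin{equation}\label{theta.eq}
\dd\vartheta_j=\frac{z_j\,\dd y}{2(1-U)^{\frac12}}-\dd B-\ii Z_j^{-2}\,\dd\cR.
\end{equation}
All three measures $\ii Z_j^{-2}\dd\cR$ are therefore real. So $Z_j^2=\pm Z_l^2$ almost everywhere with respect to $|\dd\cR|$, and by continuity at every point of the support $\Sigma$ of $\dd\cR$.

Let $y_0\in\Sigma$. Among three indices there are $j\neq l$ with $Z_j^2(y_0)=Z_l^2(y_0)$, and then $Z_j^2=Z_l^2$ on $\Sigma$ near $y_0$. By \eqref{theta.eq}, $\vartheta_j-\vartheta_l$ is strictly monotone near $y_0$. Hence $Z_j^2\neq Z_l^2$ in a punctured neighborhood of $y_0$, so $y_0$ is isolated in $\Sigma$. This is impossible because $\cR$ is continuous. \qed

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Integration of $V'/V$ gives \eqref{RV}, and Assumption~\ref{asm:nd} is clear. Let $a<1$. Since $p_\la\approx w_\la$ for $|x|\leq ax_\la$, the term with $W$ in \eqref{res} tends to zero. The other term is
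\[
\frac14\int_0^ye^{-2\ii S_\la(x_\la t)}\frac{U_\la'(t)}{1-U_\la(t)}\,\dd t .
\]
By \eqref{RL} it suffices to show that $U_\la'\to U'$ in $L^1(0,a)$. We have $U_\la'\geq0$ and $\int_0^aU_\la'\to U(a)$, which settles the case $\beta=\infty$. For $\beta<\infty$ the hypothesis also gives $U_\la'\to U'$ in measure, and Scheff\'e's lemma applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

i) By Lemma~\ref{lem:tail}, the sequence is tight and any limit point $\mu$ is supported in $[-1,1]$. It is even because $\psi_k^2$ is. Let $\la=\la_k$ and $\cE=\psi_k'^2+p_\la^2\psi_k^2$. On $(0,x_\la)$ we have Sonin's identities
\begin{equation}\label{Sonin}
\dd\cE=-\psi_k^2\,\dd V\leq0,\qquad\dd(p_\la^{-2}\cE)=\psi_k'^2\,\dd(p_\la^{-2})\geq0.
\end{equation}
Since $\cE=2p_\la^2\psi_k^2+\frac12(\psi_k^2)''$,
\[
h_k(y):=\frac{x_\la}{2\la}\cE(x_\la y)=(1-U_\la)\phi_k+\tfrac14L_\la^{-2}\phi_k''.
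\]
So the non-negative functions $h_k$ converge vaguely on $(-1,1)$ to $(1-U)\mu$, and $h_k/(1-U_\la)$ converge to $\mu$. By \eqref{Sonin}, the former are non-increasing in $|y|$, and the latter are non-decreasing in $|y|$ and hence locally uniformly bounded. Helly's theorem gives $\mu\in\cM_\beta$.

ii) Let $\cM'$ consist of the measures \eqref{M.def} with the following properties: $m>0$, $\rho$ is positive and continuous on $[0,1]$, and $[0,1]$ splits into finitely many intervals on each of which either $\rho$ is constant (type 1) or $(1-U)\rho$ is constant (type 2), the first and the last being of type 1.

The set $\cM'$ is dense in $\cM_\beta$. This is clear for $\beta=\infty$. For $\beta<\infty$ we may assume by convexity that $m>0$ and $\inf\rho>0$. As a function of $r=-\log(1-y^\beta)$, $\log\rho$ is non-decreasing and $1$-Lipschitz. Making it constant for large $r$ changes $\rho$ little in $L^1$. The result is a uniform limit of piecewise linear functions with slopes $0$ and $1$, and it remains to normalize.

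All potentials below are asymptotic to $V_0$, so we may rescale eigenfunctions by the turning points of $V_0$ without changing the limit points. We use the following standard consequence of the min-max principle and the compact embedding of the form domain. If potentials uniformly comparable to $V_0$ converge in $L^1_{\rm loc}$, then each eigenvalue converges, and so does its eigenfunction in $L^2$, up to sign. We refer to this as stability.

Call $V_1\geq1$ admissible if it is even and smooth, $V_1'>0$ on $(0,\infty)$, and $V_1=V_0$ for large $|x|$.

\emph{Claim.} Let $V_1$ be admissible, $\mu\in\cM'$ and $\eps,R>0$. There is an admissible $V_2$ with $V_2=V_1$ on $[-R,R]$ and $|V_2/V_1-1|\leq\eps$ which has an eigenvalue above $R$ whose measure is $\eps$-close to $\mu$ in the Prokhorov metric.

Fix a small $\delta>0$ and let $t\to+\infty$. Put $\la=V_0(t)$ and define $t_1>0$ by $V_0(t_1)=(1-\delta)\la$. Then $t-t_1\approx t$ if $\beta<\infty$, and $t-t_1\approx1$ if $\beta=\infty$. In both cases $\la(t-t_1)^3/t\to\infty$. We construct simultaneously an even potential $\tilde V$ and an even solution of $-u''+\tilde Vu=\la u$. Let $\cA=u^2+u'^2/(\la-\tilde V)$.

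Put $\tilde V=V_1$ up to the first zero $\xi_0\geq\delta t$ of $u'$, and normalize $u$ by $\cA(\xi_0)=2\rho(0)$. By \eqref{Sonin}, $u^2\leq2\rho(0)$ on $[0,\xi_0]$. Given $\xi_j<t_1$, put $\tilde V=V_0(\xi_j)$ on $[\xi_j,\xi_{j+1})$. Here $\xi_{j+1}$ is the next zero of $u'$ if $\xi_j/t$ lies in an interval of type 1, and the next zero of $u$ otherwise. From the first $\xi_n\geq t_1$ make one more such step, ending at a zero $\xi_{n+1}$ of $u$.

Each step has length $\approx\la^{-1/2}$ and is a quarter or a half of a period of $u$. On it, $\cA$ is constant and the mean of $u^2$ is $\cA/2$. A jump of $\tilde V$ at a zero of $u'$ preserves $\cA$, and a jump at a zero of $u$ preserves $(\la-\tilde V)\cA$. Therefore $\cA(x)=2\rho(x/t)+o(1)$ uniformly on $[\xi_0,\xi_{n+1})$.

At $\xi_{n+1}$ let $\tilde V$ jump to the constant $\la-\kappa^2$ for which $\cA$ becomes $2mt/(t-t_1)$, that is,
\[
\kappa^2=(\delta+o(1))\,\la\,\rho(t_1/t)\,\frac{t-t_1}{mt}.
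\]
For small $\delta$ this jump is upward, and $\kappa(t-t_1)\to\infty$. Let $u_+>0$ be the solution at energy $\la$ that decays at $+\infty$ for the potential $\max(V_0,(1+\delta)\la)$. Between consecutive zeros of $u$, the quotient $u'/u$ runs from $+\infty$ to $-\infty$. So it equals $u_+'/u_+$ at some $\xi_*\in[t-2\pi/\kappa,t]$. Put $\tilde V=\max(V_0,(1+\delta)\la)$ on $[\xi_*,\infty)$. Then $u$ is an eigenfunction, and
\[
\frac1t\int_{\xi_{n+1}}^{\xi_*}u^2\to m,\qquad\frac1t\int_{\xi_*}^\infty u^2\leq\frac{u(\xi_*)^2}{t(\delta\la)^{\frac12}}\to0.
\]
Hence its measure is within $\BigO(\delta)+o(1)$ of $\mu$. The potential $\tilde V$ is non-decreasing on $[0,\infty)$, equals $V_1$ outside a compact subset of $\{|x|>R\}$, and satisfies $\tilde V/V_1=1+\BigO(\delta)+o(1)$. Smoothing $\tilde V$ and using stability proves the Claim.

Now take a sequence in $\cM'$ in which each element of a countable dense subset occurs infinitely often. Starting from $V_0$, apply the Claim to its terms with $\eps=2^{-j}$ and $R=R_j\to\infty$. Choose $R_j$ beyond all earlier modifications. By stability we can also make it so large that any change of the potential in $|x|>R_j$, within the bounds $V_0/2$ and $2V_0$, moves the previously obtained eigenvalue and its measure by less than $2^{-j}$. The limit potential has the required properties, since the set of limit points is closed. \qed

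\subsection{Proof of Theorem~\ref{thm:power}}

We take $V=\max(1,|x|^\beta)$ and absorb $|x|^\beta-V$ in the perturbation. Statement i) follows from Corollary~\ref{cor:all}, because $w_\la\geq|\la-V|^{1/2}$ and $y^{\beta/2-1}|1-y^\beta|^{-1/2}$ is integrable on $(0,2)$. Statement ii) follows from Theorem~\ref{thm:most}, with a compactly supported $W_1$ and $W_3=0$.

\emph{Sharpness of} i). Let $\La_j=4^{j\beta}$. Put $W=|x|^{\beta/2-1}\cos2S_{\La_j}(x)$ for $\frac14\leq|x|/x_{\La_j}\leq\frac12$, $j\in\N$, and $W=0$ elsewhere. Assumption~\ref{asm:nd} holds by the same integrability. By \eqref{RL} and the proof of Corollary~\ref{cor:all},
\[
\cR_{\La_j}(\tfrac12)-\cR_{\La_j}(\tfrac14)\to\frac\ii4\int_{1/4}^{1/2}\frac{y^{\beta/2-1}}{(1-y^\beta)^{\frac12}}\,\dd y\neq0.
\]
By Theorem~\ref{thm:all}, $\mu_k$ does not converge weakly to $\mu_*$.

\emph{Sharpness of} ii). We build an even $W$ as a sum of blocks, attached to a rapidly increasing sequence of energies $\La$. Small constants $\sigma$ and $\delta$, the same for all blocks, are chosen below in this order. Suppose that finitely many blocks have been fixed, and let $\La$ be large. Put $L=L_\La$, $s=\La^{1/2}x$, $n=\lfloor\delta L\rfloor$ and $h=\sigma n^{-1/2}$. The new block is
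\[
W=\La h\omega_j\quad\text{for }j\leq|s|<j+1,\qquad n\leq j<2n,
\]
where $\omega_j=\pm1$ are, for the moment, independent fair signs. On its support $|x|\approx x_\La$ and $|W|\approx\La^{3/4}x_\La^{-1/2}\approx|x|^{3\beta/4-1/2}$, as required. Later blocks will lie in $|x|>x_\La$.

Let $b=4^{-1/\beta}$ and consider \eqref{ode} on $[0,bL]$ with $v=V/\La\leq\frac14$ and $E\in[\frac12,1]$, so that $p\in[\frac12,1]$. Let $T$ and $T_0$ be the transfer matrices from $s=0$ with and without the new block. Without it, Lemma~\ref{lem:amp} applies with $\la=E\La$, $z=0$ and $B=\cR=0$. Thus $T_0$ is a rotation up to $o(1)$, uniformly in $s$ and $E$. Its columns correspond to the solutions
\[
\varphi_1=p^{-\frac12}(\cos S+o(1)),\qquad\varphi_2=p^{-\frac12}(\sin S+o(1)),\qquad S(s)=\int_0^sp.
\]
Write $T=T_0Y$. The matrix $Y$ is the identity on $[0,n]$ and is constant on $[2n,bL]$. By variation of constants,
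\[
Y(j+1)=\big(1+h\omega_jP_j+\BigO(h^2)\big)Y(j),\qquad
P_j=\int_j^{j+1}\begin{pmatrix}-\varphi_1\varphi_2&-\varphi_2^2\\ \varphi_1^2&\varphi_1\varphi_2\end{pmatrix}\dd s.
\]
Since $Y(j)$ is independent of $\omega_j$, we have $\mathbb E\|Y(j+1)\|^2\leq(1+Ch^2)\mathbb E\|Y(j)\|^2$, so $\mathbb E\|Y(j)\|^2\ls1$. Orthogonality of martingale differences then gives $\mathbb E\|Y(j)-1\|^2\ls\sigma^2$ and, used once more,
\[
\mathbb E\Big\|Y(2n)-1-h\sum_j\omega_jP_j\Big\|^2\ls\sigma^4.
\]
With $e_1=(1,0)^{\mathsf T}$, the quantity $|Y(2n)e_1|^2-1$ therefore equals $2h\sum_j\omega_j(P_j)_{11}$ up to an error with mean absolute value $\BigO(\sigma^2)$. Here
\[
(P_j)_{11}=-\frac{\sin p(j)}{2p(j)^2}\sin\big(2S(j)+p(j)\big)+o(1).
\]
Consecutive phases differ by $2p(j)+o(1)$ and $2p(j)\in[1,2]$, so $\sum_j(P_j)_{11}^2\gs n$.

Let $D$ refer to $I=[0,2n]$; then $\mathbb ED\ls1$. By the Paley--Zygmund and Markov inequalities we can fix $\sigma,c>0$, independent of $\delta$ and of the earlier blocks, such that for large $\La$ and each $E$ the event
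\begin{equation}\label{event}
\big||T(2n,E)e_1|^2-1\big|\geq2c,\qquad D(E)+\|T(2n,E)\|\leq1/c
\end{equation}
has probability at least $c$.

Cut off $\varphi_1$ smoothly to $[bL/2,bL]$, where $W=0$ if $4\delta<b$, and extend it evenly. As in \eqref{gap}, the final operator $A/\La$ has an even eigenfunction with an eigenvalue $E'$ such that $|E'-E|\leq M/L$, where $M$ depends only on $\beta$. We now use \eqref{Lip} with $\ell=2n\leq2\delta L$. If $\delta$ is small in terms of $c$ and $M$, then \eqref{event} implies
\begin{equation}\label{event2}
c\leq\big||T(2n,E')e_1|^2-1\big|\ls1.
\end{equation}
Let $E$ run through a grid of mesh $3M/L$ in $[0.6,0.9]$. Fix signs for which \eqref{event} holds at a proportion at least $c$ of the grid points. This gives $\gs L$ even eigenfunctions satisfying \eqref{event2}.

On each of $[0,n]$ and $[2n,bL]$, such an eigenfunction is a fixed combination of $\varphi_1$ and $\varphi_2$. If also $4\delta<2^{-1/\beta}b$, then \eqref{RL} yields
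\[
\frac{\mu_k([b/2,b])}{\mu_k([0,\delta/2])}=\big(|T(2n,E')e_1|^2+o(1)\big)\frac{\mu_*([b/2,b])}{\mu_*([0,\delta/2])}.
\]
So no subsequence of these $\mu_k$, collected over all blocks, converges weakly to $\mu_*$. The final $W$ is $o(V)$, so by Lemma~\ref{lem:Weyl} there are only $\BigO(L)$ eigenvalues below $\La$. The indices just found thus have positive upper density, and every set of density one contains infinitely many of them. \qed

\section{Solutions of Schr\"odinger equations with rough potentials}\label{sec:ODE}

Here we prove the statements of Section~\ref{subsec:sum}.

\begin{proof}[Proof of Proposition~\ref{prop:T}]
Extend $v$ continuously by constants and $q$ by zero outside $I$. We allow complex energies $z=E+\ii\eta$ in the rectangle
\[
\Pi=\{\theta-\gamma/2\leq E\leq2,\ 0\leq\eta\leq1\}.
\]
There $p=(z-v)^{1/2}$ satisfies $\Re p\approx|p|\approx1$, $\Im p\approx\eta$ and $\|p'\|_{L^2}\ls\eps$. Let $u_\pm$ be the solutions equal to $p^{-1/2}e^{\pm\ii p(s-s_\pm)}$ for $\pm(s-s_\pm)\geq0$. Since $(\Im\bar uu')'=-\eta|u|^2$,
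\begin{equation}\label{flux}
\pm\Im(\bar u_\pm u_\pm')(s)=
\begin{cases}\eta\int_{\pm(t-s)>0}|u_\pm(t)|^2\,\dd t,&\eta>0,\\ 1,&\eta=0.\end{cases}
\end{equation}
So $u_\pm$ have no zeros. The functions $m_\pm=u_\pm'/u_\pm$ and $r_\pm=m_\pm\mp\ii p$ are continuous in $z\in\Pi$ and analytic in its interior.

\emph{Bounds for $\eta>0$.} Every solution satisfies
\[
|u(s)|^2+|u'(s)|^2\ls\int_s^{s+1}|u|^2 .
\]
Indeed, Taylor's formula and the equation give $\max|u'|\ls\max|u|$ on $[s,s+1]$, so $|u|\geq\frac12\max|u|$ on a subinterval of length $\gs1$. With \eqref{flux} we get $1+|m_+|^2\ls\eta^{-1}\Im m_+$. Hence $\eta\ls\Im m_+\ls\eta^{-1}$, and for $t\geq s$
\[
|u_+(t)|^2\ls\int_s^\infty|u_+|^2=\eta^{-1}|u_+(s)|^2\Im m_+(s)\ls\eta^{-2}|u_+(s)|^2.
\]
The Riccati equation for $m_+$ reads
\begin{equation}\label{Ric}
r_+'=q-\ii p'-(m_++\ii p)r_+=q-\ii p'-2\ii pr_+-r_+^2,\qquad r_+(s_+)=0.
\end{equation}
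Therefore
\[
r_+(s)=-\int_s^{s_+}(q-\ii p')(t)\,\frac{u_+(t)}{u_+(s)}\,\exp\Big(\ii\int_s^tp\Big)\dd t .
\]
The kernel is $\BigO(\eta^{-1}e^{-c\eta(t-s)})$. The same reasoning applies to $u_-$. By Young's inequality,
\begin{equation}\label{r.est}
\|r_\pm\|_{L^2(I)}+\|r_\pm\|_{L^\infty(I)}\ls\eps\eta^{-2},\qquad|m_+-m_-|\gs\eta.
\end{equation}

\emph{Two analytic functions.} Let $\zeta=r_+/(2\ii p)$ and, for a fixed $s\in I$,
\[
F_1(z)=\int_I\zeta\Big(r_++\frac{p'}p\Big)+\big[\log(1+\zeta)-\zeta\big](s_-),\qquad
F_2(z)=\frac{r_+r_-}{p\,(m_+-m_-)}(s).
\]
We have $1+\zeta=(m_++\ii p)/(2\ii p)$ and $\Im(m_++\ii p)\geq\Re p$. So $|1+\zeta|\gs1$ and $1+\zeta\notin(-\infty,0]$, and the principal logarithm satisfies $|\log(1+\zeta)-\zeta|\ls|\zeta|^2$. Thus $F_1,F_2$ are continuous on $\Pi$ and analytic inside, and $|F_j|\ls\eps^2\eta^{-5}$ by \eqref{r.est}.

Take $0\leq\chi\in C_0^\infty(\theta-\gamma/2,2)$ equal to $1$ on $J$, and $\chi_0\in C_0^\infty(-1,1)$ equal to $1$ near $0$. The extension $\tilde\chi=\chi_0(\eta)\sum_{l=0}^5\chi^{(l)}(E)(\ii\eta)^l/l!$ satisfies $\bar\partial\tilde\chi=\BigO(\eta^5)$. By Stokes' theorem,
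\begin{equation}\label{Stokes}
\Big|\int\chi(E)F_j(E)\,\dd E\Big|\leq2\iint_\Pi|F_j||\bar\partial\tilde\chi|\,\dd E\,\dd\eta\ls\eps^2,\qquad j=1,2.
\end{equation}

\emph{Real energies.} Let $\eta=0$. The normalized Wronskian $\alpha=u_+u_-(m_+-m_-)/(2\ii)$ does not depend on $s$. By \eqref{flux}, $\Im m_\pm=\pm|u_\pm|^{-2}$, so $|\alpha|\geq1$. Evaluating at $s_-$ gives $\alpha=[p^{1/2}u_+(1+\zeta)](s_-)$. From \eqref{Ric},
\[
\zeta\Big(r_++\frac{p'}p\Big)=\frac q{2\ii p}-\zeta'-\frac{p'}{2p}-r_+ .
\]
The real part of the right side is $-(\Re\zeta+\log|p^{1/2}u_+|)'$, and the function in parentheses vanishes at $s_+$. Hence $\Re F_1=\log|\alpha|$, and by \eqref{Stokes}
\begin{equation}\label{alpha}
\int\chi\,(1-|\alpha|^{-2})\,\dd E\leq2\int\chi\log|\alpha|\,\dd E\ls\eps^2.
\end{equation}

Next, $F_2=\ii+(p^2+m_+m_-)/(p(m_+-m_-))$, while
\[
\Im\frac1{m_+-m_-}=-\frac{|u_+|^2+|u_-|^2}{4|\alpha|^2},\qquad
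\Im\frac{m_+m_-}{m_+-m_-}=-\frac{|u_+'|^2+|u_-'|^2}{4|\alpha|^2}.
\]
Put $N_\pm=\frac12(p|u_\pm|^2+|u_\pm'|^2/p)$. Then $N_\pm\geq1$ by \eqref{flux}, and
\begin{equation}\label{F2}
\Im F_2=1-\frac{N_++N_-}{2|\alpha|^2}.
\end{equation}
The solution $u_-$ has $X(s_-)=(1,-\ii)^{\mathsf T}$ and $T$ is real, so $N_-=N$. By \eqref{F2},
\[
\frac{N(s,E)-1}{2|\alpha|^2}\leq1-|\alpha|^{-2}-\Im F_2 .
\]
Integrate against $\chi$, use \eqref{Stokes} and \eqref{alpha}, and average over $s\in I$. This gives $\int\chi|\alpha|^{-2}(D-1)\,\dd E\ls\eps^2$. Since
\[
1-1/D\leq\min(1,D-1)\leq(1-|\alpha|^{-2})+|\alpha|^{-2}(D-1),
\]
the first integral in \eqref{sumrule} is $\BigO(\eps^2)$. At $s=s_+$ we have $F_2=0$ and $N_+=1$, so $N(s_+,E)=2|\alpha|^2-1$. Thus $1-1/N(s_+,E)\leq2(1-|\alpha|^{-2})$, and \eqref{alpha} bounds the second integral.

\emph{Dependence on $E$.} The transfer matrix $\tilde T$ of $(u,u')$ satisfies $\|\tilde T^{-1}\|=\|\tilde T\|\approx\|T\|$ and
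\[
\partial_E\tilde T(s)=\tilde T(s)\int_{s_-}^s\tilde T(t)^{-1}\begin{pmatrix}0&0\\-1&0\end{pmatrix}\tilde T(t)\,\dd t.
\]
The factors $p^{\pm1/2}$ have bounded $E$-derivatives, so the first bound in \eqref{Lip} follows. It implies $|D'|\ls\ell D^2$, which is the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Differentiating the definition of $Z_\la$ and using the equation, we get
\begin{equation}\label{Z.la}
\dd Z_\la=\ii z_\la\big(Z_\la-e^{-2\ii S_\la(x_\la y)}\overline{Z_\la}\big)\frac{\dd y}{2(1-U_\la)^{\frac12}}-\ii Z_\la\,\dd B_\la+\overline{Z_\la}\,\dd\cR_\la.
\end{equation}
On $[-a,a]$,
\[
|\dd B_\la|+|\dd\cR_\la|\ls|\dd U_\la|+\la^{-\frac12}x_\la|W(x_\la y)|\,\dd y.
\]
The measures on the right have bounded mass and their limit points have no atoms. For the first one this follows from \eqref{U.lim} and monotonicity. For the second, \eqref{W.loc} excludes atoms at $y\neq0$. Since $\lim V(\theta t)/V(t)<1$, summing \eqref{W.loc} over $t,\theta t,\theta^2t,\dots$ gives $\int_{-t}^t|W|\ls V(t)^{1/2}$. This bounds the mass and excludes an atom at $0$.

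Gronwall's inequality applied to \eqref{Z.la} now gives $|Z_\la|\approx1$. It follows that $B_\la$, $\cR_\la$, $Z_\la$ have uniformly bounded variation on $[-a,a]$ and are equicontinuous along the sequence. So a subsequence converges locally uniformly. We can pass to the limit in the integrated form of \eqref{Z.la}, where the oscillating term disappears by \eqref{RL}. This gives \eqref{Z.eq}. Finally, \eqref{Z.dens} follows from \eqref{RL} and
\[
2(1-U_\la(y))^{\frac12}\la^{\frac12}u(x_\la y)^2=|Z_\la(y)|^2-\Re\big(Z_\la(y)^2e^{2\ii S_\la(x_\la y)}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:turn}]
We treat $y>a$ and drop the subscripts of $\psi_k$, $p_\la$, $w_\la$, $\kappa_\la$. Let $g_\la$ be the essential infimum of $V'$ on $\{x>0:\la/2\leq V(x)\leq2\la\}$ and put $M_\la=\min(L_\la,g_\la x_\la/\la)$. On that set $x\approx x_\la$, so $M_\la$ has the stated properties by Assumption~\ref{asm:nd}.i). Every number not exceeding $(\la/2)^{1/2}$ and $(g_\la/2)^{1/3}$ satisfies the condition defining $\kappa_\la$. Hence
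\begin{equation}\label{kappa}
\kappa^3\gs\min(g_\la,\la^{\frac32})=M_\la\la/x_\la.
\end{equation}
Write $\{x>0:|V-\la|<\kappa^2\}=(x_-,x_+)$. This interval contains $x_\la$, and $x_+-x_-\leq1/\kappa=o(x_\la)$. Fix $a_0<1$ such that $\int|W|/w\leq\frac18$ for large $\la$, where the integral is over $a_0x_\la\leq|x|\leq x_1:=(2-a_0)x_\la$. Let $\cE=\psi'^2+p^2\psi^2$ and $\cE_0=\cE(ax_\la)$.

\noindent$\bullet$ $ax_\la\leq x\leq x_-$: Here $w^2\leq2p^2$, so
\[
\cE'=-V'\psi^2+2W\psi\psi'\leq-V'\psi^2+2|W|\cE/w .
\]
Thus $\cE\ls\cE_0$ and $\int_{ax_\la}^{x_-}V'\psi^2\ls\cE_0$. We use the first bound where $V\leq\la/2$ and the second elsewhere, and obtain
\[
\int_{ax_\la}^{x_-}\psi^2\ls\Big(\frac{(1-a)x_\la}\la+\frac1{g_\la}\Big)\cE_0.
\]

\noindent$\bullet$ $x_-\leq x\leq x_+$: The function $\cG=\psi'^2+\kappa^2\psi^2$ satisfies $\cG(x_-)=\cE(x_-)$ and $|\cG'|\leq2(\kappa+|W|/w)\cG$. So $\cG\ls\cE_0$ and $\int_{x_-}^{x_+}\psi^2\ls\kappa^{-3}\cE_0$.

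\noindent$\bullet$ $x\geq x_+$: Let $H=\int_{x_+}^\infty(\psi'^2+w^2\psi^2)$. Since $w$ is non-decreasing here, $w(x)\psi(x)^2\leq\int_x^\infty2w|\psi\psi'|\leq H$. Hence $\int_{x_+}^{x_1}|W|\psi^2\leq H/8$. For $x\geq x_1$ we have $V\ls w^2$, so $\int_{x_1}^\infty|W|\psi^2=o(1)H$ by \eqref{form}. As $V-\la\geq w^2/2$, for large $\la$
\[
\frac{\cG(x_+)}{2\kappa}\geq-\psi\psi'(x_+)=\int_{x_+}^\infty\big(\psi'^2+(V-\la+W)\psi^2\big)\geq\frac H4\geq\frac{\kappa^2}4\int_{x_+}^\infty\psi^2.
\]
So this region also contributes $\ls\kappa^{-3}\cE_0$. The three bounds and \eqref{kappa} prove the lemma.
\end{proof}

\section{Comparison with existing results}\label{sec:comp}

\subsection{Smooth single wells}

The hypotheses of \cite[Thm.~2.3]{MSV} include \eqref{RV} and, for some $\nu\geq-1$ and large $x$,
\[
V'\approx Vx^\nu,\qquad|V''|\ls V'x^\nu,\qquad|V'''|\ls V'x^{2\nu},
\]
together with integrability conditions that give $V'=o(V^{3/2})$ \cite[Lem.~3.2]{MSV}. The perturbation is even and satisfies $\int_0^\infty|W|/w_1^2\to0$. (The condition is printed without the absolute value; we read it as its proof requires.) The weight $w_1^2$ equals $V'(x_\la)^{1/3}$ near $x_\la$ and $|\la-V|^{1/2}$ elsewhere.

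That theorem is a special case of Corollary~\ref{cor:all}, after a change of $V$ on a compact set. If $\nu>-1$, then $xV'/V\to\infty$. If $\nu=-1$, the functions $U_\la''$ are uniformly bounded near $y=1$, so $U_\la'(1)\to\beta$, that is, $xV'/V\to\beta$. In both cases $g_\la\approx V'(x_\la)$, so $w_\la\gs w_1^2$ by \eqref{kappa}.

Theorem~\ref{thm:all} is a characterization only under Assumption~\ref{asm:nd}. For wells with nearly flat pieces we have Theorems~\ref{thm:most} and \ref{thm:limits}, but no criterion for the whole sequence.

\subsection{Semiclassical measures}

For smooth potentials, convergence to the classical distribution in the semiclassical limit goes back at least to \cite{HMR}. Laurent and L\'eautaud \cite[Thm.~1.6]{LL} proved it for $-\hbar^2\dd^2/\dd x^2+V_\hbar$ on an interval, when $V_\hbar$ converges in $C^1$ to a well with a single critical point. They also allow quasimodes with error $o(\hbar)$. After rescaling, this essentially covers the weak convergence in Corollary~\ref{cor:all} for unperturbed $C^1$ potentials with $1<\beta<\infty$, and in the positive part of Theorem~\ref{thm:power}.i) for $\beta\geq2$.

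In our setting $\hbar=1/L_\la$. Theorem~\ref{thm:limits} shows that $C^1$ convergence cannot be replaced by uniform convergence of monotone wells. Theorem~\ref{thm:most} shows that it can be so replaced for almost all eigenfunctions, and that the admissible size of a perturbation then rises from $o(\hbar)$ to $o(\hbar^{1/2})$.

\subsection{Sum rules, resonances and random potentials}

The bound \eqref{alpha} is a local sum rule of the kind used by Deift and Killip \cite{DK} and Killip \cite{K} to prove that $L^2$ perturbations preserve the absolutely continuous spectrum. Coefficients with square-summable variation were treated by Denisov \cite{D}. Bounding transfer matrices in the mean through spectral quantities, as in \eqref{F2}, follows an idea of Last and Simon \cite{LS}. The estimate \eqref{Lip} is an infinitesimal version of \cite[Thm.~3]{ALS}. Differentiating the eigenvalue sum with respect to the potential, as in Lemma~\ref{lem:Weyl}, is a standard device, see \cite{LiS}.

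The monotonicity \eqref{Sonin} is classical \cite[\S7.31]{Sz}, and so is steering the amplitude of a solution by jumps of the coefficient placed at its zeros or extrema. The first example in Theorem~\ref{thm:power} is a resonant potential of Wigner--von Neumann type. The second uses the scaling of the critical one-dimensional random model of \cite{KVV}, whose eigenvectors were described by Rifkind and Vir\'ag \cite{RV}.

\end{document}
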